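\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Exact Thresholds for Almost Sure Synchronization in Networks of Tent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the couplings at which identical tent maps on a graph pass from synchronizing for every initial condition to synchronizing for almost none. The result holds on every connected weighted graph with an odd number of nodes, and on every other connected graph with generic weights. It covers all slopes and all but finitely many couplings, and the coupled map need not be expanding. At the transition the asymptotic size of the deviations from synchrony jumps from zero to a positive value. We also treat directed networks, and give examples in which linear stability fails, in either direction, to predict the global behavior.
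\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Fujisaka and Yamada~\cite{FY}, Pikovsky~\cite{P} and Pecora and Carroll~\cite{PC} that coupling can make chaotic systems follow a common trajectory. Networks of maps are the simplest setting in which to ask how this depends on the pattern of connections. Linearization answers with an inequality between the Lyapunov exponent of one map and the spectrum of the coupling matrix~\cite{JJ}. For tent maps on an undirected graph, a contraction argument shows that the same inequality makes every orbit synchronize~\cite{Wu,LC}.

The converse is harder. Linear instability describes orbits that lie on the synchronization manifold, and these have measure zero. A nearby orbit is pushed away, but it is also folded whenever the nodes lie on different sides of the critical point. A fold can remove the unstable part of the deviation, and we shall see that this sometimes synchronizes an open set of orbits. To locate the transition one must therefore prove that, beyond the linear threshold, almost no orbit synchronizes.

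Jost and Kolwankar~\cite{JK} located the transition for two tent maps and for the globally coupled network by following the support of an invariant measure. For two maps they also observed that it is discontinuous (see also~\cite{PG}). Li, Lin, Wang and Yau~\cite{LLWY} showed that almost every orbit alternates between approaching and leaving the synchronization manifold, for two full tent maps up to the threshold and for larger symmetric networks at weak coupling. Zhang and Wang~\cite{ZW} obtained sharp results of this kind for pairs of discontinuous maps. They also report them for pairs of tent maps of smaller slope, for three full tent maps and for global coupling, and they leave nearest neighbor coupling of arbitrary size open. When the coupled map is expanding, absolutely continuous invariant measures exist by Tsujii's theorem~\cite{T}. On a general graph, however, there are contracting directions on both sides of the threshold, and that theorem does not apply.

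Here we prove the converse without assuming expansion or any symmetry of the graph. We consider
\begin{equation}
X_{n+1}=Af(X_n)=:S(X_n),\qquad f(x)=s-1-s|x|,\qquad 1<s\le2,
\end{equation}
on $\Omega=[-1,1]^N$, $N\ge2$. The map $f$ acts on each coordinate, and $A$ is stochastic, that is, nonnegative with row sums one. The full tent map has $s=2$, and the row sum $a$ of~\cite{JK} corresponds to $s=2a$. With $B=sA$ and $\one=(1,\dots,1)^T$ we have $S(X)=(s-1)\one-B|X|$. The deviation from synchrony is the seminorm
\begin{equation}
d(X)=\max_i x_i-\min_i x_i ,
\end{equation}
and an orbit synchronizes if $d(X_n)\to0$. The eigenvalues of $A$ on $\mathbb R^N/\mathbb R\one$ are called transverse, and $\rho$ is their largest modulus. Linear stability means $s\rho<1$. ``Almost every'' refers to Lebesgue measure.

Our main result concerns a connected graph with positive edge weights and Laplacian $L$, whose eigenvalues are $0=l_1<l_2\le\dots\le l_N$. Let $A=I-\epsilon L$ with $0<\epsilon<1/\max_iL_{ii}$, and put
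\begin{equation}\label{window}
\epsilon_-=\frac{1-1/s}{l_2},\qquad \epsilon_+=\frac{1+1/s}{l_N}.
\end{equation}

\medskip
\emph{Suppose that $N$ is odd, or that the weights avoid the zero set of a certain nonzero polynomial depending only on the graph. If $\epsilon_-<\epsilon<\epsilon_+$, every orbit synchronizes. For every other $\epsilon$, with at most $3N$ exceptions, there is $\eta>0$ such that}
\begin{equation}\label{burst}
\limsup_{n\to\infty}d(X_n)\ge\eta\quad\text{\emph{for almost every }}X_0 .
\end{equation}
\emph{If $\epsilon_-<\epsilon_+$, then $\eta$ can be kept constant as $\epsilon$ approaches either threshold from outside.}
\medskip

The first assertion is the known one. The other two will follow from a criterion for general stochastic matrices, which we develop first.

\section{Orbits near the synchronization manifold}\label{near}

We say that $A$ satisfies \emph{condition H} if it is invertible, $s\rho>1$, and no transverse eigenvalue has modulus $1/s$. Vectors carry the maximum norm. The map $S$ is $s$-Lipschitz, and $d(|X|)\le d(X)$ and $d(AX)\le d(X)$.

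If $A$ is invertible, $S$ is an invertible affine map on each orthant, so preimages of null sets are null. Almost every $X$ is then \emph{regular}, meaning that no iterate has a zero coordinate. For regular $X$, let $D_j$ be the diagonal matrix of the signs of $S^jX$. The derivative of $S^n$ and the largest Lyapunov exponent are
\begin{equation}
M_n=(-BD_{n-1})\cdots(-BD_0),\qquad
\Lambda(X)=\limsup_{n\to\infty}\frac1n\ln\|M_n\| .
\end{equation}
The exponent is unchanged when $X$ is replaced by an iterate.

We shall show that a chaotic orbit staying near the manifold belongs infinitely often to a convex set with a long image, and that every such set loses a fixed fraction of its volume. Playing expansion against cutting in this way is standard, and it is the basis of~\cite{LLWY,ZW}. What allows us to use it on any network is that, near the manifold, folds are rare and expansion in a single direction is enough.

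\subsection{Folds}

We call $X$ a \emph{fold point} if it has coordinates of both signs. Given $p\ge1$, choose $r=r(s,p)>0$ such that $s^pr<|f^n(0)|$ whenever $1\le n\le p$ and $f^n(0)\ne0$. There are then signs $e_n,g_n$, independent of $X$ and $A$, such that
\begin{equation}\label{fold}
S^nX=f^n(0)\one+e_nB^n|X|,\qquad g_nS^nX\ge0
\qquad(\|X\|\le r,\ 1\le n\le p).
\end{equation}
Indeed, the first relation holds for $n=1$ with $e_1=-1$. Suppose it holds for $n$. The entries of $B^n|X|$ lie in $[0,s^pr]$. So the second relation holds with $g_n$ the sign of $f^n(0)$ if $f^n(0)\neq0$, and with $g_n=e_n$ otherwise. Hence $|S^nX|=|f^n(0)|\one+g_ne_nB^n|X|$, which gives the first relation for $n+1$.

A fold point with $d(X)\le r$ has $\|X\|\le r$, so none of its next $p$ iterates is a fold point. This is true for every slope, even if the critical point is periodic.

\subsection{Cells}\label{cells}

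Assume condition H and fix $\theta>0$. Choose integers $p$ and $q$ with $e^{\theta p}>2^N$ and $s^q\ge6(q+1)$. Let $r=r(s,p)$, and let $\beta$ be the length of the shortest interval of monotonicity of $f^q$. Put
\begin{equation}\label{constants}
\ell=\frac{r}{3s^p},\qquad R=\max\Big\{\frac1\beta,\frac{16}{\ell}\Big\},\qquad
\eta=\min\Big\{\frac\ell4,\frac1{24qR}\Big\}.
\end{equation}
None of these numbers depends on $A$. Define
\begin{equation}
\Gamma_n=\{X\in\Omega: d(S^jX)\le\eta\text{ for }0\le j\le n\},\qquad \Gamma=\bigcap_n\Gamma_n .
\end{equation}
A \emph{cell} of order $n$ is a nonempty subset of $\Gamma_n$ obtained by prescribing strict signs for all coordinates of $X,\dots,S^{n-1}X$. On a cell the maps $S^j$, $j\le n$, are affine and invertible, and the cell is convex because $d$ is a seminorm. The cells of order $n$ partition $\Gamma_n$ up to a null set, and each lies in one cell of order $n-1$. A cell $Z$ of order $n$ is \emph{large} if $\operatorname{diam}S^nZ>\ell$, and \emph{small} otherwise.

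A small cell $Z$ of order $n$ contains at most $2^N$ cells of order $n+p$. To see this, put $C=S^nZ$. We may assume that some $Y\in C$ lies in $\Gamma_p$, since otherwise there are no such cells. The sets $S^jC$, $j\le p$, are connected and have diameter at most $r/3$. Let $j<p$ be the first time at which $S^jC$ lies neither in the open positive orthant nor in the open negative one. If there is no such time, all the signs are determined. Otherwise, by connectedness, $S^jC$ contains a point with $\min_ix_i\le0\le\max_ix_i$. It follows that $\|S^jY\|\le r/3+\eta\le2r/3$, so $S^jC$ lies in the cube $\|X\|\le r$. The signs before time $j$ are common to all of $C$, and by~(\ref{fold}) so are the later ones. Only the $2^N$ choices at time $j$ remain.

A small cell also has small volume if its derivative $M_n$ is large. The matrix $M_n$ has an entry of modulus at least $\|M_n\|/N$, say in position $(i,i')$. The $i$th coordinate of $S^nX$ varies by at most $\ell$ on $Z$. Integrating first over $x_{i'}$ gives
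\begin{equation}\label{slab}
\vol Z\le 2^{N-1}N\ell/\|M_n\| .
\end{equation}

Now let $G$ be the set of regular points of $\Gamma$ whose cells of order $jp$ are small for all $j\ge j_0$. At most $2^{Npj_0}2^{N(j-j_0)}$ cells of order $jp$ meet $G$. By~(\ref{slab}), the part of $G$ on which $\|M_{jp}\|\ge e^{\theta jp}$ has volume $O\big((2^Ne^{-\theta p})^j\big)$, which is summable. The Borel--Cantelli lemma and the bound $\|M_{jp+i}\|\le s^i\|M_{jp}\|$ give $\Lambda\le\theta$ almost everywhere on $G$. Since $j_0$ is arbitrary, almost every $X\in\Gamma$ with $\Lambda(X)>\theta$ lies in large cells of arbitrarily high order.

\subsection{Avoiding the critical point}

We next need an estimate for a single map. It is an elementary, time dependent form of the estimates for interval maps with small holes~\cite{LM}. Let $J\subset[-1,1]$ be an interval with $|J|\ge1/R$, and let $0\le a_k\le2\eta$. We claim that, for every $n$,
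\begin{equation}\label{hole}
\big|\{\tau\in J:|f^k(\tau)|>a_k\text{ for }0\le k<n\}\big|\ge|J|\exp\Big(-12R\sum_{k<n}a_k\Big).
\end{equation}

Set $a_k=0$ for $k\ge n$, and let $U_j$ be the subset of $J$ on which $|f^k|>a_k$ for all $k<jq$. Up to finitely many points, $U_j$ consists of $\nu_j$ intervals on which $f^{jq}$ is affine. The lengths of their images add up to $h_j=s^{jq}|U_j|$. We show inductively that $\nu_j\le Rh_j$, which is true for $j=0$.

Cutting the images at the turning points of $f^q$ produces at most $2\nu_j+h_j/\beta\le3Rh_j$ intervals. On each of them $f^i$, $0\le i<q$, is affine with slope $\pm s^i$. The inequality $|f^i|\le a_{jq+i}$ therefore removes at most one subinterval, of length at most $2a_{jq+i}$. Put $b_j=\sum_{i<q}a_{jq+i}$, so that $6Rb_j\le1/2$ by~(\ref{constants}). We obtain
\begin{equation}
|U_{j+1}|\ge(1-6Rb_j)|U_j|\ge\tfrac12|U_j|,\qquad
\nu_{j+1}\le3(q+1)Rh_j\le\tfrac12s^qRh_j\le Rh_{j+1}.
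\end{equation}
This closes the induction. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, multiplying the first inequalities gives~(\ref{hole}).

\subsection{Escape from large cells}

Let $\pi$ be a probability vector with $\pi^TA=\pi^T$, and put $m(X)=\pi\cdot X$. Then $\|X-m(X)\one\|\le d(X)$. By condition H, the set $W=\{X\in\mathbb R^N:d(B^kX)\to0\}$ is a proper subspace, and $d(B^kX)\to\infty$ for $X\notin W$. Splitting into stable and unstable parts gives constants $K_0$ and $\kappa<1$ with
\begin{equation}\label{hyp}
d(B^kX)\le K_0\big[\kappa^kd(X)+\kappa^{n-1-k}d(B^{n-1}X)\big],\qquad 0\le k<n .
\end{equation}

Consider first a segment $[X',X'']\subset\Omega$, not contained in $W$, on which $d\le\eta$ and $m$ varies by at least $\ell/4$. We parametrize it by $\tau=m(X)$ and put
\begin{equation}
a_k=\max\{d(B^kX'),d(B^kX'')\}.
\end{equation}
There is a first $n\ge1$ with $a_n>2\eta$. By~(\ref{hyp}), $\sum_{k<n}a_k\le K:=3K_0\eta/(1-\kappa)$, a bound that does not depend on the segment. Suppose, say, that $a_n=d(B^nX')$. On the quarter of the segment next to $X'$ we have
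\begin{equation}
d(B^nX)\ge\tfrac34a_n-\tfrac14a_n>\eta .
\end{equation}
This quarter corresponds to an interval $J$ of length at least $\ell/16\ge1/R$.

Take $\tau\in J$ in the set appearing in~(\ref{hole}), and write $X=\tau\one+y$. Since $m(B^ky)=0$, we have $\|B^ky\|\le d(B^kX)\le a_k<|f^k(\tau)|$ for $k<n$. By induction no fold occurs before time $n$, and
\begin{equation}
S^kX=f^k(\tau)\one\pm B^ky\qquad(k\le n).
\end{equation}
Thus $d(S^nX)>\eta$ and $X\notin\Gamma$. By~(\ref{hole}), a fraction at least $e^{-12RK}/4$ of the segment lies outside $\Gamma$.

Now let $Z$ be a large cell of order $n$ and positive volume, and put $C=S^nZ$. This set is convex, and $d\le\eta$ on it. It contains points $P,Q$ with $\|P-Q\|>\ell$, so that $|m(P)-m(Q)|>\ell-2\eta\ge\ell/2$. The convex set $C'=\frac12(C+[P,Q])$ lies in $C$ and has volume at least $2^{-N}\vol C$. Every line parallel to $Q-P$ that meets $C'$ does so in a segment on which $m$ varies by at least $\ell/4$. Almost none of these lines lies in $W$. We apply the preceding estimate to each segment, use Fubini's theorem, and pull back by the affine map $S^n$. Since $S\Gamma\subset\Gamma$, this gives
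\begin{equation}\label{escape}
\vol(Z\setminus\Gamma)\ge c_0\vol Z,\qquad c_0=2^{-N-2}e^{-12RK}.
\end{equation}

Any two cells are nested or disjoint. The union of the large cells of order at least $n$ is therefore a disjoint union of such cells, all contained in $\Gamma_n$. By~(\ref{escape}) its volume is at most $c_0^{-1}\vol(\Gamma_n\setminus\Gamma)$, which tends to zero. So almost no point lies in large cells of arbitrarily high order. Comparing with Sec.~\ref{cells}, we find $\Lambda\le\theta$ almost everywhere on $\Gamma$. An orbit with $\limsup d(X_n)<\eta$ eventually enters $\Gamma$, and we have proved the following.

\medskip
\textbf{Result 1.} \emph{For every $\theta>0$ there is $\eta=\eta(s,N,\theta)>0$ such that, for every $A$ satisfying condition H, almost every $X_0$ with $\Lambda(X_0)>\theta$ has $\limsup d(X_n)\ge\eta$. In particular, almost no orbit with a positive Lyapunov exponent synchronizes.}

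\subsection{Growth of the derivative}

It remains to exclude orbits whose expansion is destroyed by the folds. For a number $b>0$ that is not the modulus of an eigenvalue of $A$, let $E$ and $F$ be the real invariant subspaces belonging to the eigenvalues of modulus greater and less than $b$. We say that $A$ satisfies \emph{condition T} if, for some such $b$, the space $E$ is nonzero and
\begin{equation}
|\det(B|_E)|>1,\qquad DE\cap F=\{0\}\ \text{ for all }D=\operatorname{diag}(\pm1,\dots,\pm1).
\end{equation}
This is an open condition on $A$.

Assume condition T. Let $k=\dim E$, and let a hat denote the action on the $k$th exterior power of $\mathbb R^N$. The number $\mu=\det(B|_E)$ is a simple eigenvalue of $\hat B$, larger in modulus than all the others. Its eigenvector $e$ is the exterior product of a basis of $E$. Let $\varphi$ be the left eigenvector with $\varphi(e)=1$. Then $\varphi(\hat De)$ is the determinant of $D|_E$ followed by the projection onto $E$ along $F$, and this is nonzero by condition T.

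Choose a closed ball $\mathcal U$ about $e$, not containing $0$, and $0<c\le1$ such that $|\varphi(\hat D\xi)|\ge c$ for all $\xi\in\mathcal U$ and all $D$. Since $\mu^{-n}\hat B^n\to e\varphi$, there is $p'$ such that
\begin{equation}\label{cone}
\hat B^n\hat D\xi\in\mu^n\varphi(\hat D\xi)\,\mathcal U\qquad(\xi\in\mathcal U,\ n\ge p').
\end{equation}
We enlarge $p'$ so that $c^{1/p'}\ge|\mu|^{-1/2}$.

Consider a regular orbit with $d(X_n)\le r(s,p')$ for all $n$. Its folds are more than $p'$ steps apart, and $D_j=\pm I$ at all other times. Starting from $e$ and applying~(\ref{cone}) once for each fold, we get
\begin{equation}
\|\hat M_ne\|\ge\text{const}\cdot|\mu|^nc^{\,1+n/p'}
\end{equation}
at every fold time $n$, and at all large $n$ if there are only finitely many folds. As $\|\hat M_n\|\le\text{const}\cdot\|M_n\|^k$, it follows that $\Lambda\ge(\ln|\mu|)/(2k)$.

If $A$ also satisfies condition H, we apply Result 1 with $\theta=(\ln|\mu|)/(3k)$. Almost no orbit then has $\limsup d(X_n)<\min\{r(s,p'),\eta(s,N,\theta)\}$. Finally, $e$, $\varphi$ and $\mu$ depend continuously on $A$, and the convergence used in~(\ref{cone}) is locally uniform. The same $p'$ and $\theta$ can therefore be used throughout a neighborhood of $A$, and we obtain our criterion.

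\medskip
\textbf{Result 2.} \emph{Let $A_0$ satisfy condition T. There are $\eta>0$ and a neighborhood of $A_0$ such that~(\ref{burst}) holds for every stochastic $A$ in that neighborhood which satisfies condition H.}
\medskip

The matrix $A_0$ itself need not satisfy condition H. In particular it may lie exactly on the threshold.

\section{Symmetrically coupled networks}\label{sym}

We recall the contraction argument~\cite{Wu,LC}. Suppose that $A$ is reversible, that is, $\pi_iA_{ij}=\pi_jA_{ji}$ with all $\pi_i>0$. Put $V(X)=\sum_{i,j}\pi_i\pi_j(x_i-x_j)^2$. Then $V(f(X))\le s^2V(X)$. Moreover $V(AX)\le\rho^2V(X)$, because $A$ is self-adjoint for the inner product with weights $\pi_i$. Hence every orbit synchronizes when $s\rho<1$.

Now take $A=I-\epsilon L$ as in the introduction. Since $l_N\le2\max_iL_{ii}$, we have $\rho=\max\{|1-\epsilon l_2|,|1-\epsilon l_N|\}<1$. The inequality $s\rho<1$ is equivalent to $\epsilon_-<\epsilon<\epsilon_+$. For all other $\epsilon$ condition H holds, unless
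\begin{equation}\label{exc}
\epsilon l_i\in\{1-1/s,\ 1,\ 1+1/s\}\quad\text{for some }i\ge2 .
\end{equation}
So only condition T has to be checked.

\subsection{The case of odd $N$}

We take $E=\mathbb R\one$ and $F=\one^\perp$, so that $\det(B|_E)=s>1$. The number $\one\cdot D\one$ is a sum of an odd number of signs and cannot vanish. Condition T therefore holds for all weights and all $\epsilon$, including the thresholds. Result 2 now gives the main result for odd $N$.

\subsection{The case of even $N$}

Here a fold can turn $\one$ into a purely transverse vector, so we add a second direction to $E$. We first show that, for generic weights $w=(w_e)$, every nonzero eigenvalue of $L$ is simple and its eigenvector $v$ satisfies
\begin{equation}\label{minor}
(\one\cdot D\one)(v\cdot Dv)-(v\cdot D\one)^2\ne0\quad\text{for all }D .
\end{equation}
Generic simplicity is known~\cite{PPP}, but it will come out of the same argument.

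The polynomial $\chi(w,z)=z^{-1}\det(zI-L)$ is homogeneous, is monic in $z$, and has degree exactly one in each $w_e$. We claim that it is irreducible. This is clear for $N=2$. For $N\ge3$, suppose that it splits into two nonconstant factors. Each weight occurs in exactly one of them. Each factor contains some weight, since otherwise it would be a multiple of a power of $z$, whereas $0$ is a simple eigenvalue of a connected graph. By connectedness there are adjacent edges whose weights $w',w''$ occur in different factors. Setting all other weights to zero gives
\begin{equation}
\chi=z^{N-3}\big[z^2-2(w'+w'')z+3w'w''\big].
\end{equation}
The bracket is a quadratic form of rank three, hence irreducible. It must divide one of the two factors, which then contains both $w'$ and $w''$. This contradiction proves the claim.

Let $\mathcal A$ be the adjugate of $zI-L$. For $D\ne\pm I$ define the polynomial
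\begin{equation}
\Delta_D(w,z)=(\one\cdot D\one)\operatorname{tr}(D\mathcal A)-(D\one)\cdot\mathcal A(D\one).
\end{equation}
If $z$ is a multiple eigenvalue, then $\mathcal A=0$. If it is simple, then $\mathcal A$ is a nonzero multiple of $vv^T$, and $\Delta_D$ is a nonzero multiple of the left side of~(\ref{minor}).

Choose an edge $ij$ with $D_{ii}\ne D_{jj}$. Give it weight one, give all other edges weight zero, and take $z=2$. This eigenvalue is simple, with $v_i=-v_j\neq0$ and all other entries zero. Then $v\cdot Dv=0$ and $v\cdot D\one\ne0$, so $\chi=0$ and $\Delta_D\ne0$ at this point. Hence the irreducible polynomial $\chi$ does not divide $\Delta_D$, and their resultant in $z$ is a nonzero polynomial in $w$. Let $\Phi(w)$ be the product of these resultants over $D\ne\pm I$. Where $\Phi(w)\neq0$, no root of $\chi$ is a root of any $\Delta_D$. This gives both simplicity and~(\ref{minor}), the latter being trivial for $D=\pm I$.

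Fix positive weights with $\Phi(w)\ne0$, and suppose that $s\rho\ge1$ and $\epsilon\ne2/(l_2+l_N)$. Exactly one transverse eigenvalue then has modulus $\rho$. Let $v$ be its eigenvector, and take $E=\operatorname{span}(\one,v)$ and $F=E^\perp$. We have $|\det(B|_E)|=s^2\rho>1$, and~(\ref{minor}) says precisely that $DE\cap F=\{0\}$. So condition T holds.

Together with~(\ref{exc}), we have excluded at most $3N-2$ couplings. The value $2/(l_2+l_N)$ minimizes $\max\{|1-\epsilon l_2|,|1-\epsilon l_N|\}$. It therefore lies strictly between $\epsilon_-$ and $\epsilon_+$ whenever $\epsilon_-<\epsilon_+$, so condition T also holds at the thresholds. By Result 2, the proof of the main result is complete.

For arbitrary weights we can still take $E=\mathbb R^N$ whenever $|\det B|>1$. Let $\gamma=\epsilon\max_iL_{ii}<1/2$. The eigenvalues of $A$ lie in $[1-2\gamma,1]$ and have mean at least $1-\gamma$. Concavity of the logarithm gives $\det A\ge(1-2\gamma)^{N/2}$. Thus condition T holds on every graph when
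\begin{equation}\label{detrange}
\gamma<\tfrac12(1-s^{-2}).
\end{equation}
For $s=2$ this reads $\gamma<3/8$, whereas on a regular bipartite graph the map is expanding only for $\gamma<1/4$.

\subsection{An exceptional coupling}\label{singular}

The exceptions~(\ref{exc}) cannot all be removed. Let $s=2$, $N=5$ and
\begin{equation}
A=\tfrac15\one\one^T+\tfrac3{20}vv^T+\tfrac1{150}uu^T,\qquad
v=(1,-1,1,0,-1)^T,\quad u=(3,3,-2,-2,-2)^T .
\end{equation}
The vectors $\one,v,u$ are orthogonal. The matrix is symmetric and stochastic with positive entries, and its transverse eigenvalues are $3/5,1/5,0,0$. Synchronization is therefore linearly unstable.

After one step every state has the form $Y=t\one+yv+zu$. If $z>|t|+|y|$, its sign matrix is $D=\operatorname{diag}(1,1,-1,-1,-1)$. Since $Dv$ is orthogonal to $\one$, $v$ and $u$, we get $v\cdot|Y|=0$. Thus $S(Y)$ lies in the plane spanned by $\one$ and $u$. This plane is invariant, and on it $d(SX)\le\frac25d(X)$. The point $\frac12\one-\frac1{10}u$ is mapped to $\frac1{25}u$, which satisfies $z>|t|+|y|$. A whole neighborhood of this point therefore synchronizes, in spite of the linear instability.

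\section{Asymmetrically coupled networks}

Now let $A$ be any stochastic matrix with $\rho<1$, and take $E=\mathbb R\one$ and $F=\pi^\perp$. Condition T holds provided that
\begin{equation}\label{half}
\sum_{i\in\mathcal I}\pi_i\ne\tfrac12\quad\text{for every set of nodes }\mathcal I .
\end{equation}
So, under~(\ref{half}) and condition H, almost no orbit synchronizes, whether or not the network is directed.

If instead $s\rho<1$, a full neighborhood of the manifold synchronizes. Indeed, $d(B^nX)\le K_1\kappa^nd(X)$ for some $K_1\ge1$ and $\kappa<1$. Choose $p$ with $K_1^2\kappa^p\le1/2$, and let $d(X)\le s^{-p}r(s,p)$. At most one of $X,\dots,S^{p-1}X$ is a fold point. Since $d(|Y|)\le d(Y)$, we obtain $d(S^pX)\le K_1^2\kappa^pd(X)\le d(X)/2$, and this can be iterated.

For reversible networks this neighborhood can be replaced by all of $\Omega$, as we saw in Sec.~\ref{sym}. This includes the normalized coupling $A_{ij}=(1-\epsilon)\delta_{ij}+\epsilon w_{ij}/w_i$, with $w_i=\sum_jw_{ij}$ and $0<\epsilon<1$, on a connected undirected graph. Here $\pi_i\propto w_i$, and~(\ref{half}) requires that the sum over edges $\sum_{\{i,j\}}w_{ij}(D_{ii}+D_{jj})$ be nonzero for every $D$. This holds for generic weights on every nonbipartite graph. On such networks, again, all orbits synchronize if $s\rho<1$, and almost none if $s\rho>1$, apart from finitely many $\epsilon$.

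Without reversibility, linear stability does not imply global synchronization. Take $s=2$ and
\begin{equation}
A=\frac1{36}\begin{pmatrix}12&0&0&24\\10&3&3&20\\8&6&6&16\\0&18&18&0\end{pmatrix},\qquad
X^*=\frac1{11}\begin{pmatrix}-3\\-1\\1\\9\end{pmatrix}.
\end{equation}
The matrix has rank two and trace $7/12$, so $2\rho=5/6<1$. One checks that $S(X^*)=X^*$. The derivative at $X^*$ is $-2A\operatorname{diag}(-1,-1,1,1)$, with characteristic polynomial $z^2(z^2-\frac12z+\frac19)$. Its spectral radius is $1/3$. Thus an asynchronous fixed point attracts an open set of orbits while the synchronized state attracts another. Both properties persist under small perturbations of $A$.

\section{Globally coupled networks and rings}

Suppose that $A$ is irreducible and reversible, and that all its transverse eigenvalues equal one number $\lambda$. Then $|\det B|=s|s\lambda|^{N-1}$, so condition T holds whenever $s|\lambda|\ge1$, and condition H holds whenever $s|\lambda|>1$. The transition is at $s|\lambda|=1$, with no exceptional couplings beyond it and no restriction on $N$. This covers the systems of~\cite{JK}, where $\lambda=1-\epsilon_1-\epsilon_2$ for two maps and $\lambda=1-\epsilon N/(N-1)$ for global coupling. We recover their thresholds, for every slope and as statements about almost every orbit.

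For the unweighted ring with odd $N$ we have $l_2=4\sin^2(\pi/N)$ and $l_N=4\cos^2(\pi/2N)$, and the couplings range over $0<\epsilon<1/2$. Five full tent maps synchronize from every initial condition if
\begin{equation}
\frac1{5-\sqrt5}<\epsilon<\frac3{5+\sqrt5},
\end{equation}
and from almost none otherwise, apart from the values~(\ref{exc}). For $s=2$ and odd $N\ge7$ we have $l_N>3l_2$, so there is no such interval. On these rings almost every orbit keeps returning to a fixed distance from synchrony, at every coupling other than~(\ref{exc}).

\section{Concluding discussion}

We have shown that the spectral thresholds~(\ref{window}) separate certain synchronization from its almost sure failure on every connected graph, provided the number of nodes is odd or the weights are generic. The discontinuity noticed in~\cite{JK} for two maps extends to these networks, in the sense that $\limsup d(X_n)$ jumps at the threshold. No invariant measure had to be constructed, which is why contracting directions caused no difficulty.

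Several questions remain open. For even $N$ and special weights, such as the unweighted ring outside the range~(\ref{detrange}), condition T may fail. There we know from Result 1 only that almost every synchronizing orbit has a nonpositive Lyapunov exponent. We do not know whether such orbits can occupy positive volume under condition H. We have not decided what happens at the values~(\ref{exc}), although Sec.~\ref{singular} shows that the conclusion can fail there.

Finally, our results establish the recurrent loss of synchrony. They do not show that orbits also return arbitrarily close to the manifold, as is known in the cases treated in~\cite{LLWY,ZW}. That would require control of the dynamics far from the manifold, where folds are no longer rare.

\end{document}
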